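# No-cloning thresholds for finite-energy codebooks under arbitrary attacks

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum teleportation of coherent states is commonly certified by comparing its fidelity with a no-cloning threshold. For finite-energy codebooks, the thresholds in use are fidelities of particular Gaussian cloners, so they bound the true threshold only from below. Here, we optimize over all quantum channels. We derive closed-form upper bounds for Gaussian and truncated codebooks, valid at every energy. For wide, smooth codebooks, we show that the threshold exceeds its infinite-energy value $F_\infty\approx0.6826$ by a universal constant $\kappa$ times the Fisher information of the codebook, to leading order. We also construct a non-Gaussian attack that attains this value. Finally, we optimize the codebook itself. For a cutoff photon number $N$, the lowest possible threshold is $F_\infty+\kappa j^2/N+o(1/N)$, where $j$ is the first zero of the Bessel function $J_0$, and a squared-Bessel codebook attains it. The truncated uniform codebook instead has an excess of order $N^{-1/2}$.

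## I. Introduction

Quantum teleportation transfers an unknown state by means of shared entanglement and classical communication [1]. Its continuous-variable version has been realized with optical [2] and microwave [3] signals. In these experiments, Alice draws coherent states from a codebook, and Bob's average fidelity is compared with a no-cloning threshold [4]. Above this threshold, no eavesdropper can hold a copy as good as Bob's. For an infinitely wide codebook, the best Gaussian cloner has fidelity $2/3$ [5]. Cerf, Krüger, Navez, Werner, and Wolf showed that the best cloner overall is non-Gaussian, with fidelity $F_\infty\approx0.6826$ [6].

Real codebooks have finite energy, which helps the eavesdropper. Cochrane, Ralph, and Dolińska optimized the gain of an amplifier-based cloner for Gaussian codebooks [7]. Yam, Renger, Gandorfer, Gross, and Fedorov extended this optimization numerically to truncated uniform and truncated Gaussian codebooks [8], and proposed to exclude non-Gaussian cloners by a separate statistical test. Thresholds of this kind serve as benchmarks in current experiments [9]. A certificate based on fidelity alone, however, requires an upper bound over all channels. Such bounds are known for amplification [10] and for the joint fidelity of the clones [6,11], and measure-and-prepare benchmarks have been derived for nonuniform priors [12,13]. To our knowledge, the single-clone problem, which defines the no-cloning threshold, has been solved only for the infinite codebook.

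In this work, we bound the unrestricted threshold at finite energy, determine its leading correction exactly, and find asymptotically optimal codebooks. Our guide is the second-order minimax theory of a bounded normal mean, due to Berkhin and Levit [14] and Bickel [15]. Fisher information and Dirichlet eigenfunctions play the same roles in that classical problem as they do here.

Section II defines the threshold and recalls the infinite codebook. Section III gives bounds for Gaussian and truncated codebooks. Section IV contains the main results, namely the Fisher-information law and the optimal codebooks. Section V concludes, and the Appendices supply the proofs.

## II. Cloning of coherent states

### A. No-cloning threshold

A cloner is any completely positive, trace-preserving map $T$ from one bosonic mode to two. Its single-clone fidelity for the input $|\alpha\rangle$ is

$$
f_T(\alpha)=\mathrm{Tr}\big[T(|\alpha\rangle\langle\alpha|)\,\Pi_\alpha\big],\qquad 
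\Pi_\alpha=\tfrac12\big(|\alpha\rangle\langle\alpha|\otimes 1+1\otimes|\alpha\rangle\langle\alpha|\big).
\tag{1}
$$

The no-cloning threshold of a codebook distribution $P$ is

$$
F_{\rm nc}(P)=\sup_T\int d^2\alpha\,P(\alpha)f_T(\alpha).
\tag{2}
$$

A deterministic protocol, together with any attack by an eavesdropper Eve, is such a map. The average fidelities of Bob and Eve therefore obey $F_{\rm B}+F_{\rm E}\le2F_{\rm nc}(P)$, so $F_{\rm B}>F_{\rm nc}(P)$ implies $F_{\rm E}<F_{\rm B}$. This holds even if Eve attacks both the feedforward and the entanglement distribution.

### B. Infinite codebook

According to Ref. [6], the optimal worst-case fidelity over all coherent states is the largest eigenvalue $F_\infty$ of

$$
K=\tfrac12\big(e^{-|z|^2}+e^{\Delta/4}\big)\quad\text{on }L^2(\mathbb C,d^2z),
\tag{3}
$$

where $\Delta$ is the Laplacian. This fidelity can be reached for all $\alpha$ simultaneously, so $F_{\rm nc}(P)\ge F_\infty$ for every codebook.

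Let $\psi$ be the normalized positive eigenfunction for $F_\infty$. Our asymptotic results involve one further constant,

$$
\kappa=\frac12\int d^2z\,(1+|z|^2)\,e^{-|z|^2}\psi(z)^2 .
\tag{4}
$$

We show below that $F_\infty/2<\kappa\le2F_\infty/3$, which places $\kappa$ between $0.34$ and $0.46$. Decimal values involving $F_\infty$ rely on the numerical value from Ref. [6], which none of the proofs use.

## III. No-cloning thresholds for Gaussian and truncated codebooks

### A. Gaussian codebook

Consider $P_\sigma(\alpha)=e^{-|\alpha|^2/2\sigma^2}/2\pi\sigma^2$, with mean photon number $\bar n=2\sigma^2$. For $\sigma^2\ge1/2+1/\sqrt2$, the cloner of Ref. [7] reaches the fidelity $(4\sigma^2+2)/(6\sigma^2+1)$. In Appendix B, we prove that for every $\sigma$

$$
F_{\rm nc}(P_\sigma)\le\frac{3F_\infty}{2}\,\frac{4\sigma^2+2}{6\sigma^2+1}.
\tag{5}
$$

Thus, multiplying the known formula by $3F_\infty/2\approx1.024$ makes it valid against all attacks. The limit $\sigma\to\infty$ shows that no smaller constant factor suffices. Equation (5) also bounds the conditional fidelity of heralded cloners, whatever their success probability.

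### B. Truncated codebooks

The truncated Gaussian codebook of Ref. [8] is

$$
P_{\sigma,N}(\alpha)=\frac{h}{\pi N}\,e^{-|\alpha|^2/2\sigma^2}\,\Theta(N-|\alpha|^2),\qquad 
h=\frac{x}{1-e^{-x}},\quad x=\frac{N}{2\sigma^2},
\tag{6}
$$

where $\Theta$ is the step function. The truncated uniform codebook is the case $x=0$, $h=1$. Since $P_{\sigma,N}\le P_\sigma/(1-e^{-x})$ and $f_T\ge0$, equation (5) gives

$$
F_{\rm nc}(P_{\sigma,N})\le\frac{3F_\infty}{2(1-e^{-x})}\,\frac{4\sigma^2+2}{6\sigma^2+1}.
\tag{7}
$$

For example, the right-hand side is about $0.710$ for $N=100$ and $\sigma^2=10$.

Equation (7) is useful when the cutoff lies far in the tail. Otherwise, Eve can exploit the jump of the distribution at the cutoff. In Appendices C and D, we prove that for all $N$ and $\sigma$

$$
\frac{\kappa^2h\,e^{-2x}}{2\gamma}\,e^{-2N}I_1(2N)\;\le\;F_{\rm nc}(P_{\sigma,N})-F_\infty\;\le\;4h\sqrt{\frac{2}{\pi N}} .
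\tag{8}
$$

Here, $I_1$ is a modified Bessel function and $\gamma$ is a finite constant defined in equation (A3). Since $e^{-2N}I_1(2N)\sim(4\pi N)^{-1/2}$, the excess is of exact order $N^{-1/2}$ at any fixed ratio $N/\sigma^2$. This includes the truncated uniform codebook. By comparison, the thresholds of Ref. [8] tend to $2/3$ in this limit and eventually fall below $F_\infty$.

## IV. Optimal finite-energy codebooks

### A. Threshold and Fisher information

We call a probability density $P$ *regular* if $\sqrt P$ has square-integrable weak first derivatives and $P$ has integrable weak second derivatives. We normalize its Fisher information as

$$
\mathcal I(P)=\int d^2\alpha\,\big|\nabla\sqrt P\big|^2 ,
\tag{9}
$$

so that a Gaussian codebook has $\mathcal I=1/\bar n$. The dilated codebook $P_L(\alpha)=L^{-2}P(\alpha/L)$ has $\mathcal I(P_L)=\mathcal I(P)/L^2$.

Our central result is that, for every regular $P$ and $L\to\infty$,

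$$
F_{\rm nc}(P_L)=F_\infty+\kappa\,\mathcal I(P_L)+o(L^{-2}).
\tag{10}
$$

No symmetry of the codebook or of the attack is assumed. The upper bound is proved in Appendix D, and the lower bound follows from the attack described next. Comparing equations (5) and (10) for wide Gaussian codebooks gives $\kappa\le2F_\infty/3$.

### B. Asymptotically optimal attack

The cloner of Ref. [6] uses a two-mode ancilla in the state $\psi$. Eve can improve it by coherently admixing one orthogonal ancilla state, with a small amplitude $v$ that depends on the position of the input in phase space.

We write $\partial=\partial/\partial\alpha$ and $\bar\partial=\partial/\partial\bar\alpha$. Let $v_0$ be a smooth complex function that is bounded together with its first and second derivatives, and let $v(\alpha)=v_0(\alpha/L)/L$. For large $L$, Appendix C constructs a cloner with

$$
f_T(\alpha)=F_\infty+\kappa\big[2\,\mathrm{Re}\,\bar\partial v(\alpha)-|v(\alpha)|^2\big]+O(L^{-3}),
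\tag{11}
$$

uniformly in $\alpha$. This is a cloning analog of Stein's risk identity [16].

With $\varphi=\sqrt P$, integration by parts shows that the average of the bracket over $P_L$ is

$$
L^{-2}\big[\mathcal I(P)-\|\varphi v_0+2\partial\varphi\|_2^2\big].
$$

Smooth, compactly supported functions are dense in $L^2(P)$, and $\partial\varphi=0$ almost everywhere on $\{\varphi=0\}$. The last norm can therefore be made arbitrarily small, by letting $v_0$ approach $-\partial\ln P$. This proves the lower bound in equation (10).

### C. Lowest threshold under an energy constraint

First, we impose a cutoff photon number $N$. Taking the infimum over all probability distributions on the disk $|\alpha|^2\le N$, including discrete ones, we find

$$
\inf_P F_{\rm nc}(P)=F_\infty+\frac{\kappa j^2}{N}+o(1/N),
\tag{12}
$$

where $j\approx2.405$ is the first zero of $J_0$. To this order, the infimum is attained by

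$$
P^{\star}_N(\alpha)=\frac{J_0\big(j|\alpha|/\sqrt N\big)^2}{\pi N J_1(j)^2}\,\Theta(N-|\alpha|^2).
\tag{13}
$$

Indeed, $P^\star_N$ vanishes quadratically at the cutoff and is regular. Its square root is the lowest Dirichlet eigenfunction of the disk, so $\mathcal I(P_N^\star)=j^2/N$. Equation (10) then gives the upper bound in equation (12).

For the lower bound, fix $j'<j$ and put $\phi=J_0(j'|\alpha|)$, which is positive on the closed unit disk. Choose a smooth, compactly supported $v_0$ that equals $-2\partial\ln\phi$ there. On that disk,

$$
2\,\mathrm{Re}\,\bar\partial v_0-|v_0|^2=-\Delta\phi/\phi=j'^2 .
$$

With $L=\sqrt N$, equation (11) provides a single cloner whose fidelity is $F_\infty+\kappa j'^2/N+O(N^{-3/2})$ for *every* allowed code state. Letting $j'\to j$ completes the proof.

Second, we constrain only the mean photon number to be at most $\bar n$. Then

$$
\inf_PF_{\rm nc}(P)=F_\infty+\frac{\kappa}{\bar n}+o(1/\bar n),
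\tag{14}
$$

and by equation (10) the Gaussian codebook attains this value. For the lower bound, take $v_0=\bar\alpha/(1+\epsilon|\alpha|^2)$, for which

$$
2\,\mathrm{Re}\,\bar\partial v_0-|v_0|^2=\frac{2-|\alpha|^2}{(1+\epsilon|\alpha|^2)^2}\ge2-|\alpha|^2-2\epsilon .
$$

We set $L=\sqrt{\bar n}$ and average equation (11) over any allowed codebook. The excess is at least $\kappa(1-2\epsilon)/\bar n-O(\bar n^{-3/2})$, and $\epsilon>0$ is arbitrary.

## V. Conclusion

We have analyzed no-cloning thresholds of finite-energy codebooks without restricting the attack. Equations (5), (7), and (8) give explicit fidelities above which Bob is guaranteed to hold the best copy. For wide regular codebooks, the leading finite-energy correction is $\kappa$ times the Fisher information. The shape of the cutoff therefore matters. Replacing the truncated uniform codebook by the squared-Bessel codebook reduces the excess from order $N^{-1/2}$ to $\kappa j^2/N$, and no codebook does better to leading order.

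We have not determined the exact threshold at small photon numbers, the size of the remainder in equation (10), or the sharp coefficient of $N^{-1/2}$ in equation (8). Our statements concern fidelities rather than secret key rates. For bounded codebooks, they assume that no events are discarded, since heralded cloners can then approach unit fidelity [17].

## Appendix A: Theory model of a general cloner

### 1. Three-mode representation

Every cloner has a Stinespring isometry $V$ from the input mode to the output modes $a_1,a_2$ and an environment. To a Hilbert–Schmidt operator $X$ between these spaces, we assign the vector $|X\rangle\!\rangle=\sum_n|n\rangle_0\otimes X|n\rangle$, where $a_0$ is a reference mode. Then $X|\alpha\rangle={}_0\langle\bar\alpha|X\rangle\!\rangle$. Identity factors on the environment are omitted.

For $0<t\le1$ and $i=1,2$, a Gaussian integral of Wigner functions shows that

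$$
\int\frac{d^2\beta}{\pi}|\bar\beta\rangle\langle\bar\beta|_0\otimes|\sqrt t\beta\rangle\langle\sqrt t\beta|_i
\quad\text{has Weyl symbol}\quad
\frac{2}{1+t}\exp\Big[-\frac{2|a_i-\sqrt t\,\bar a_0|^2}{1+t}\Big].
\tag{A1}
$$

The operators $Z_i=a_i-a_0^\dagger$ are normal. At $t=1$, we therefore obtain

$$
K:=\int\frac{d^2\alpha}{\pi}|\bar\alpha\rangle\langle\bar\alpha|\otimes\Pi_\alpha=\tfrac12(g_1+g_2),\qquad g_i=e^{-Z_i^\dagger Z_i}.
\tag{A2}
$$

The mode $c=a_1+a_2-a_0^\dagger$ commutes with $Z_i$ and $Z_i^\dagger$. Its displacement operator is $D_c(\beta)=D_0(\bar\beta)D_1(\beta)D_2(\beta)$. Since $[Z_1,Z_2]=0$ and $[Z_2^\dagger,Z_1]=1$, the three-mode space factorizes as $\mathcal H_c\otimes L^2(\mathbb C)$, with $Z_1=z$ and $Z_2=-\partial_{\bar z}$. The operator $K$ acts only on the second factor, where it is given by equation (3).

### 2. Spectral properties

The product $g_1g_2$ is Hilbert–Schmidt, so $(g_1+g_2)^2-(g_1-g_2)^2$ is compact. Because $\|g_1-g_2\|\le1$, the essential spectrum of $K$ on $L^2(\mathbb C)$ lies in $[0,1/2]$. The trial function $e^{-|z|^2}$ gives $F_\infty\ge2/3$, so $F_\infty$ is an isolated eigenvalue.

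The operator $K$ is positivity improving. By the Perron–Frobenius theorem [18], its top eigenvalue is simple and $\psi>0$. Hence, $\psi$ is radial and invariant under exchange of the clones, and $\langle\psi|g_i|\psi\rangle=F_\infty$. Moreover, $H=F_\infty-K$ satisfies $H\ge\delta(1-|\psi\rangle\langle\psi|)$ for some $\delta>0$.

The eigenvalue equation reads $\psi=(2F_\infty-e^{-|z|^2})^{-1}e^{\Delta/4}\psi$, so all derivatives of $\psi$ are square integrable. The same argument applies to its Fourier transform. Thus, $\psi$ is a Schwartz function.

With $Z=Z_1+Z_2$, we define

$$
\chi=-Z\psi=(\partial_{\bar z}-z)\psi,\qquad\gamma=\|\chi\|^2 .
\tag{A3}
$$

The function $\chi$ has angular momentum one, so $\chi\perp\psi$. Also, $[Z^\dagger,Z]=2$ implies $\gamma\ge2$. From $H\psi=0$, $[H,Z]=(Z_1g_1+Z_2g_2)/2$, and exchange symmetry, we obtain

$$
\langle\chi|H|\chi\rangle=\langle Z\psi|Z_1g_1\psi\rangle
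=\int d^2z\Big[|z|^2e^{-|z|^2}+\tfrac12\partial_z\big(ze^{-|z|^2}\big)\Big]\psi^2=\kappa .
\tag{A4}
$$

Equation (4) also shows that $F_\infty/2<\kappa\le1/2$.

### 3. Phase-space representation

We represent $X$ by the vector-valued function $\alpha\mapsto X|\alpha\rangle$. For such functions, $|w(\alpha)|$ denotes the pointwise norm, and $\langle w,w'\rangle=\int d^2\alpha\,\langle w(\alpha)|w'(\alpha)\rangle$. Up to a factor $\sqrt\pi$, Hilbert–Schmidt operators correspond isometrically to the square-integrable functions of the form $e^{-|\alpha|^2/2}$ times an entire function. The orthogonal projector onto these functions is

$$
(\Lambda w)(\alpha)=\int\frac{d^2\beta}{\pi}\langle\beta|\alpha\rangle\,w(\beta).
$$

We extend $H$ and $E=1_c\otimes|\psi\rangle\langle\psi|$ by zero on the complement of the range of $\Lambda$. Let $G$ be multiplication by $G_\alpha=\Pi_\alpha-F_\infty$. Equation (A2) becomes

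$$
\Lambda G\Lambda=-H,\qquad HE=0,\qquad H\ge\delta(\Lambda-E).
\tag{A5}
$$

We call an integral operator $B$ *local* if its kernel obeys $\|B(\alpha,\beta)\|\le k(\alpha-\beta)$, where $k$ is bounded and decays faster than any power. Local operators are bounded on $L^1$, $L^2$, and $L^\infty$. They are closed under products, adjoints, multiplication by $G$, and commutators with $\alpha$ and $\bar\alpha$. Identities between them extend from compactly supported functions to bounded functions by dominated convergence.

The operators $\Lambda$ and $H$ are local by inspection. To see that $E$ is local, expand $|\psi\rangle\langle\psi|$ in the Weyl operators

$$
\exp\sum_i(\zeta_iZ_i^\dagger-\bar\zeta_iZ_i)=D_0(\bar\zeta_1+\bar\zeta_2)D_1(\zeta_1)D_2(\zeta_2).
$$

The expansion coefficient is a Schwartz function of $(\zeta_1,\zeta_2)$. Each Weyl operator acts as a translation by $\zeta_1+\zeta_2$ followed by a pointwise unitary. Integrating at fixed $\zeta_1+\zeta_2$ and composing with $\Lambda$ gives the required kernel bound. None of these bounds depends on the environment.

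Multiplication by $\alpha$ preserves analyticity, so $\alpha\Lambda=\Lambda\alpha\Lambda$ and $\Lambda\bar\alpha=\Lambda\bar\alpha\Lambda$. On the range of $\Lambda$, it acts as $a_0^\dagger=c-Z$. Therefore,

$$
\Gamma:=[\alpha,E]E=1_c\otimes|\chi\rangle\langle\psi|
$$

is local, with $H\alpha E=H\Gamma$ and $\Gamma^\dagger H\Gamma=\kappa E$. The operator $G$ commutes with $\alpha$ and $\bar\alpha$, and equation (A5) gives $\Lambda GE=EG\Lambda=0$. For $m=0,1,2$, it follows that

$$
\Lambda\bar\alpha^mGE=0,\qquad E\alpha^mGE=0,\qquad 
\Lambda\alpha GE=-H\Gamma,\qquad E|\alpha|^2GE=-\kappa E .
\tag{A6}
$$

## Appendix B: Calculation of the bound for the Gaussian codebook

The first step is the operator-norm method of Refs. [10,17]. Let $t=\bar n/(\bar n+1)$, so that the average input state is $\rho=(1-t)t^{a^\dagger a}$. The operator $X=V\rho^{1/2}$ has unit Hilbert–Schmidt norm. Using $\rho^{1/2}|\beta\rangle=\sqrt{1-t}\,e^{-(1-t)|\beta|^2/2}|\sqrt t\beta\rangle$, we find

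$$
\int d^2\alpha\,P_\sigma f_T=\langle\!\langle X|K_t|X\rangle\!\rangle\le\|K_t\|,\qquad 
K_t=\int\frac{d^2\beta}{\pi}|\bar\beta\rangle\langle\bar\beta|\otimes\Pi_{\sqrt t\beta}.
\tag{B1}
$$

For a heralded cloner, $\langle\!\langle X|X\rangle\!\rangle$ is the success probability, so the conditional fidelity obeys the same bound. The right-hand side of equation (5) equals $3F_\infty/(2t+1)$, which is at least one for $t\le1/2$. It remains to bound $\|K_t\|$ for $1/2<t<1$.

**Reduction to one sector.** We define two independent modes by

$$
a_{1,2}-\sqrt t\,a_0^\dagger=-\sqrt{t-1/2}\;b_1^\dagger\pm b_2/\sqrt2,
$$

and write $n_i=b_i^\dagger b_i$. Equation (A1) is the Weyl symbol of $t^{d^\dagger d}$ for the mode $d=(a_i-\sqrt t\,a_0^\dagger)/\sqrt{1-t}$. Hence,

$$
K_t=\tfrac12\big(Ut^{n_2}U^\dagger+U^\dagger t^{n_2}U\big),
\tag{B2}
$$

where $U$ is the two-mode squeezer of $b_1,b_2$ with squeezing parameter $\theta$ given by $\cosh^2\theta=1/[2(1-t)]$.

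The sector $n_1-n_2=k$ is invariant and carries the SU(1,1) representation of lowest weight $(|k|+1)/2$. Its level operator is $\nu=\min(n_1,n_2)$, and $t^{n_2}\le t^\nu$. For $k\ne0$, this representation is generated by the product of lowest-weight vectors inside the tensor product of the representations with lowest weights $1/2$ and $|k|/2$. There, $U=U'\otimes U''$ and $t^\nu=t^{\nu'}\otimes t^{\nu''}\le t^{\nu'}\otimes1$. Inserting these inequalities into equation (B2) shows that $\|K_t\|$ equals the norm in the sector $k=0$.

**Comparison with $t=1$.** We introduce the operators

$$
M(A_1,A_2,q)=\tfrac12\sum_\pm e^{\pm qb_1^\dagger b_2^\dagger}A_1^{n_1}A_2^{n_2}e^{\pm qb_1b_2}.
$$

Convolving equation (A1) with the vacuum noise of $b_1,b_2$ gives the normally ordered symbol

$$
\frac{1}{t+1/2}\exp\Big[-\frac{\big|\sqrt{t-1/2}\;\bar b_1\mp b_2/\sqrt2\big|^2}{t+1/2}\Big].
$$

For $1/2<t\le1$, this means

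$$
K_t=\frac{2M(A_1,A_2,q)}{2t+1},\qquad A_1=\frac{2}{2t+1},\quad A_2=\frac{2t}{2t+1},\quad q=\frac{\sqrt{2t-1}}{2t+1}\le\frac13 .
\tag{B3}
$$

In particular, $\|M(2/3,2/3,1/3)\|=3F_\infty/2$.

We now apply to both modes the adjoint of a pure-loss channel with transmissivity $3q$. This map substitutes $b_i\to\sqrt{3q}\,b_i$ in normally ordered symbols, so it sends $M(2/3,2/3,1/3)$ to $M(1-q,1-q,q)$. It is unital and positive, so

$$
\|M(1-q,1-q,q)\|\le3F_\infty/2 .
\tag{B4}
$$

In the sector $k=0$, the matrix elements of $M$ vanish for odd $m+n$, and otherwise equal

$$
\langle m,m|M|n,n\rangle=\sum_l\binom ml\binom nl(A_1A_2)^l\,q^{m+n-2l}.
$$

They are nonnegative and nondecreasing in $A_1A_2$. Adding $2\sqrt t\le1+t$ and $\sqrt{2t-1}\le t$ shows that $\sqrt{A_1A_2}\le1-q$ for the parameters in equation (B3). Entrywise domination of nonnegative matrices implies domination of their norms. Equations (B3) and (B4) therefore give $\|K_t\|\le3F_\infty/(2t+1)$, which proves equation (5).

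## Appendix C: Calculation of the attack fidelities

### 1. Covariant cloners

We first recover the covariant cloners of Ref. [6] in our notation. For $\eta\in L^2(\mathbb C)$, define $X_{m,\eta}$ by $|X_{m,\eta}\rangle\!\rangle=|m\rangle_c\otimes|\eta\rangle$, and put $V_\eta=\sum_mX_{m,\eta}\otimes|m\rangle_{\rm env}$. Every positive bounded three-mode operator $A$ satisfies

$$
\sum_m\langle m,\eta|A|m,\eta\rangle=\int\frac{d^2\beta}{\pi}\langle0,\eta|D_c(\beta)^\dagger AD_c(\beta)|0,\eta\rangle .
$$

We take $A=|\xi\rangle\langle\xi|_0\otimes1$ for an arbitrary vector $\xi$, and then $A=|\bar\alpha\rangle\langle\bar\alpha|\otimes\Pi_\alpha$. After polarization, this gives

$$
V_{\eta'}^\dagger V_\eta=\langle\eta'|\eta\rangle\,1,\qquad
\langle\alpha|V_{\eta'}^\dagger G_\alpha V_\eta|\alpha\rangle=-\langle\eta'|H|\eta\rangle .
\tag{C1}
$$

In particular, $V_\psi$ is a cloner with constant fidelity $F_\infty$. We also need the exact relations

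$$
\langle\alpha|V_\psi^\dagger G_\alpha V_\psi=0,\qquad
\langle\alpha|V_\psi^\dagger G_\alpha V_\chi=\kappa\,\langle\alpha|(a-\alpha),
\tag{C2}
$$

where $a$ is the input mode.

Since $1_c\otimes|\eta\rangle\langle\eta'|$ commutes with $D_c$, we have $V_{\eta'}^\dagger G_\alpha V_\eta=D(\alpha)V_{\eta'}^\dagger G_0V_\eta D(\alpha)^\dagger$. It thus suffices to consider $\alpha=0$. A common phase rotation of input and outputs rotates both the mode $c$ and the $z$ plane, and leaves $G_0$ invariant. Consequently, $V_\psi^\dagger G_0V_\psi$ conserves the photon number, while $V_\psi^\dagger G_0V_\chi$ changes it by one. Together with equation (C1), this proves the first relation. It also proves the second, with some constant $\kappa'$ in place of $\kappa$.

To find $\kappa'$, write $u_\eta(\alpha)=V_\eta|\alpha\rangle$. Equation (A6) gives $\Lambda\alpha Gu_\psi=-u_{H\chi}$. We evaluate this at the origin and take the inner product with $u_\chi(0)$:

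$$
-\kappa=\int\frac{d^2\alpha}{\pi}\,\bar\alpha\,e^{-|\alpha|^2/2}\langle\alpha|V_\psi^\dagger G_\alpha V_\chi|0\rangle
=-\kappa'\int\frac{d^2\alpha}{\pi}|\alpha|^2e^{-|\alpha|^2}=-\kappa'.
$$

### 2. Perturbed cloners

Let $R$ be any operator on the input mode with $\gamma\|R\|^2\le1$. By equation (C1),

$$
V=V_\psi S+V_\chi R,\qquad S=(1-\gamma R^\dagger R)^{1/2},
\tag{C3}
$$

is an isometry. Put $w_\alpha=V_\psi(S-1)|\alpha\rangle+V_\chi R|\alpha\rangle$. Equation (C2) gives the exact fidelity

$$
f_T(\alpha)=F_\infty+2\kappa\,\mathrm{Re}\langle\alpha|(a-\alpha)R|\alpha\rangle+\langle w_\alpha|G_\alpha|w_\alpha\rangle .
\tag{C4}
$$

**Proof of equation (11).** Choose $R=\int d^2\beta\,v(\beta)|\beta\rangle\langle\beta|/\pi$. Then $\|R\|\le\|v\|_\infty=O(L^{-1})$ and $\|S-1\|=O(L^{-2})$. Furthermore,

$$
\|(R-v(\alpha))|\alpha\rangle\|\le\int\frac{d^2\xi}{\pi}|v(\alpha+\xi)-v(\alpha)|\,e^{-|\xi|^2/2}=O(L^{-2}).
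$$

Thus, $w_\alpha=v(\alpha)V_\chi|\alpha\rangle+O(L^{-2})$. By equations (C1) and (A4), the last term in equation (C4) is $-\kappa|v(\alpha)|^2+O(L^{-3})$. A Taylor expansion gives

$$
\langle\alpha|(a-\alpha)R|\alpha\rangle=\int\frac{d^2\xi}{\pi}\,\xi\,v(\alpha+\xi)\,e^{-|\xi|^2}=\bar\partial v(\alpha)+O(L^{-3}).
$$

All remainders are uniform in $\alpha$, which proves equation (11).

**Lower bound in equation (8).** Since $\|G_\alpha\|\le1$ and $(1-S)^2\le1-S^2$, the last term in equation (C4) is at least $-2\gamma\|R|\alpha\rangle\|^2$. Choose $R=\sum_nr_n|n+1\rangle\langle n|$ with $r_n\ge0$, and let $p_n$ be the photon number distribution of the average code state. Averaging equation (C4) yields

$$
F_{\rm nc}(P)-F_\infty\ge\sum_{n\ge0}\big[2\kappa r_n\sqrt{n+1}\,(p_n-p_{n+1})-2\gamma r_n^2p_n\big].
\tag{C5}
$$

Let $Q_n(s)=e^{-s}s^n/n!$. For the codebook (6), $p_n=(h/N)\int_0^Nds\,e^{-s/2\sigma^2}Q_n(s)$. Using $Q_{n+1}'=Q_n-Q_{n+1}$ and integrating by parts, we get

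$$
p_n\le\frac hN,\qquad p_n-p_{n+1}\ge\frac hN\,e^{-x}Q_{n+1}(N).
$$

We set $r_n=\kappa e^{-x}\sqrt{n+1}\,Q_{n+1}(N)/2\gamma$. Stirling's inequality gives $nQ_n^2\le1/2\pi$, so $\gamma\|R\|^2\le1$. The right-hand side of equation (C5) is then at least

$$
\frac{\kappa^2h\,e^{-2x}}{2\gamma N}\sum_nnQ_n(N)^2=\frac{\kappa^2h\,e^{-2x}}{2\gamma}\,e^{-2N}I_1(2N).
$$

## Appendix D: Calculation of the upper bounds for regular and truncated codebooks

For an arbitrary cloner, the function $u(\alpha)=V|\alpha\rangle$ satisfies

$$
|u(\alpha)|=1,\qquad\Lambda u=u,\qquad\int d^2\alpha\,Pf_T-F_\infty=\langle u,PGu\rangle .
\tag{D1}
$$

### 1. Regular codebooks

Take any sequence $L\to\infty$ and any corresponding sequence of cloners. We abbreviate $P_L$ by $P$, and set $\varphi=\sqrt{P_L}$. We may assume $\langle u,PGu\rangle\ge0$, since otherwise there is nothing to prove. We decompose

$$
u=u_0+y,\qquad u_0=Eu,\qquad y=(\Lambda-E)u .
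$$

Both parts are bounded in $L^\infty$ by a universal constant.

**Commutator estimates.** Let $B$ be local, and let $w$ be bounded uniformly in $L$. For a scalar function $g$, the commutator $[B,g]$ has the kernel $B(\alpha,\beta)[g(\beta)-g(\alpha)]$. Taylor's formula gives

$$
\|[B,\varphi]w\|_2\le C\big\||\nabla\varphi|\,w\big\|_2+o(L^{-1}),\qquad\|[B,\partial\varphi]w\|_2=o(L^{-1}),
\tag{D2}
$$

$$
[B,P]w=\sum_\mu(\partial_\mu P)[B,x_\mu]w+\frac12\sum_{\mu,\nu}(\partial_\mu\partial_\nu P)\big[[B,x_\mu],x_\nu\big]w+r,\qquad\|r\|_1=o(L^{-2}).
\tag{D3}
$$

Here, $(x_1,x_2)=(\alpha,\bar\alpha)$ and $(\partial_1,\partial_2)=(\partial,\bar\partial)$. We expand about $\beta$ in equation (D2) and about $\alpha$ in equation (D3).

To justify the remainders, fix $\xi=\beta-\alpha$. The three Taylor remainders have norms at most $|\xi|L^{-1}\omega$ and $L^{-1}\omega$ in $L^2$, and $|\xi|^2L^{-2}\omega$ in $L^1$, respectively. The factor $\omega=\omega(|\xi|/L)$ is a multiple of the modulus of continuity of the undilated $\nabla\varphi$ in $L^2$, or of the undilated $\nabla^2P$ in $L^1$. It is bounded and tends to zero with its argument. Integration against the kernel bound of $B$ and dominated convergence give the stated orders.

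**Smallness of $y$.** By equation (D2), $\|(1-\Lambda)\varphi u\|_2=O(L^{-1})$. Equation (A5) then gives

$$
0\le\langle\varphi u,G\varphi u\rangle\le-\delta\|(\Lambda-E)\varphi u\|_2^2+O(L^{-1}).
$$

Commuting $\varphi$ through $\Lambda-E$ shows that $\|\varphi y\|_2\to0$. After undoing the dilation, $y$ is therefore uniformly bounded and tends to zero in probability under the fixed codebook.

Weak derivatives of a Sobolev function vanish almost everywhere on its level sets. The finite measures $|\nabla\varphi|^2d^2\alpha$ and $|\nabla^2P|\,d^2\alpha$ are thus absolutely continuous with respect to the codebook. Bounded convergence now yields

$$
\big\||\nabla\varphi|\,y\big\|_2=o(L^{-1}),\qquad\int d^2\alpha\,|\nabla^2P|\,|y|=o(L^{-2}).
\tag{D4}
$$

Put $s=\|H^{1/2}\varphi y\|_2$. Equations (D2), (D4), and (A5) imply

$$
\|(1-\Lambda)\varphi y\|_2=o(L^{-1}),\qquad\|\varphi y\|_2\le\delta^{-1/2}s+o(L^{-1}).
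\tag{D5}
$$

We now estimate the three contributions to $\langle u,PGu\rangle$.

**Term quadratic in $u_0$.** Since $Eu_0=u_0$ and $EGu_0=0$, we have $\langle u_0,PGu_0\rangle=\langle u_0,[E,P]Gu_0\rangle$. By equation (A6),

$$
[E,x_\mu]GE=0,\qquad\big[[E,x_\mu],x_\nu\big]GE=Ex_\mu x_\nu GE.
$$

The last operator vanishes for $\mu=\nu$ and equals $-\kappa E$ otherwise. Equation (D3) therefore gives

$$
\langle u_0,PGu_0\rangle=-\kappa\int d^2\alpha\,(\partial\bar\partial P)\,|u_0|^2+o(L^{-2})=o(L^{-2}).
\tag{D6}
$$

The final step uses $\int\partial\bar\partial P=0$, the pointwise bound $\big||u_0|^2-1\big|\le C|y|$, and equation (D4).

**Cross term.** Since $\Lambda y=y$ and $\Lambda Gu_0=0$, we have $\langle y,PGu_0\rangle=\langle y,[\Lambda,P]Gu_0\rangle$. The second-order terms in equation (D3) contribute $o(L^{-2})$ by equation (D4). By equation (A6), the first-order terms reduce to $-(\partial P)H\Gamma u_0$. We write $\partial P=2\varphi\,\partial\varphi$ and commute $\partial\varphi$ through $H\Gamma$ using equation (D2). With $w=\Gamma\big(2(\partial\varphi)u_0\big)$ and equation (D5), this gives

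$$
\langle y,PGu_0\rangle=-\langle\varphi y,Hw\rangle+s\,o(L^{-1})+o(L^{-2}).
\tag{D7}
$$

From $\Gamma^\dagger H\Gamma=\kappa E$, $|2\partial\varphi|=|\nabla\varphi|$, and equation (D4), we also obtain

$$
\|H^{1/2}w\|_2^2\le\kappa\big\||\nabla\varphi|\,u_0\big\|_2^2=\kappa\,\mathcal I(P_L)+o(L^{-2}).
\tag{D8}
$$

**Term quadratic in $y$.** Equations (A5) and (D5) give

$$
\langle y,PGy\rangle=-s^2+s\,o(L^{-1})+o(L^{-2}).
\tag{D9}
$$

Combining equations (D6)–(D9) with the Cauchy–Schwarz inequality, we arrive at

$$
\langle u,PGu\rangle\le-s^2+2s\Big[\sqrt{\kappa\,\mathcal I(P_L)}+o(L^{-1})\Big]+o(L^{-2})\le\kappa\,\mathcal I(P_L)+o(L^{-2}).
$$

The sequence of cloners was arbitrary, so this proves the upper bound in equation (10).

### 2. Truncated codebooks

Let $\theta$ be the indicator function of a disk of radius $\varrho$, and put $w=\theta u$. We have

$$
(\Lambda w)(\alpha)=V\Big[\int\frac{d^2\beta}{\pi}\theta(\beta)|\beta\rangle\langle\beta|\Big]|\alpha\rangle ,
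$$

so $\|\Lambda w\|_\infty\le1$. Let $G'$ be multiplication by $\Pi_\alpha-1/2$, which has norm at most $1/2$. Then

$$
\langle w,G'w\rangle=\langle\Lambda w,G'\Lambda w\rangle+\mathrm{Re}\langle(1-\Lambda)w,G'(1+\Lambda)w\rangle
\le(F_\infty-\tfrac12)\pi\varrho^2+\|(1-\Lambda)w\|_1 .
$$

The symmetric difference of the disk and its translate by $\xi$ has area at most $4\varrho|\xi|$. Since $(1-\Lambda)w=[\theta,\Lambda]u$, it follows that

$$
\|(1-\Lambda)w\|_1\le\int\frac{d^2\xi}{\pi}\,4\varrho|\xi|\,e^{-|\xi|^2/2}=4\sqrt{2\pi}\,\varrho .
$$

Dividing by $\pi\varrho^2$, we find that the uniform codebook on this disk has $F_{\rm nc}\le F_\infty+4\sqrt{2/\pi}/\varrho$.

Finally, $P_{\sigma,N}$ is radially nonincreasing and hence a mixture of uniform disks. In this mixture, the mean of $1/\varrho$ equals $\pi\int_0^\infty P_{\sigma,N}(r)\,dr\le h/\sqrt N$. The threshold (2) is convex in $P$, which proves the upper bound in equation (8).
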